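# A short proof of Kashaev's theorem on the quantum dilogarithm link invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that Kashaev's R-matrix state sum is a link invariant and that, for odd $N$, it equals his state sum on triangulations of $S^3$. The braid relation is checked on one subspace, where it is immediate. The two state sums are compared by letting the vertex parameters along the link collide, after which each crossing weight is just the product of four tetrahedral weights.

## 1. Introduction

Fix $N\ge2$ and a primitive $N$-th root of unity $\omega$. Kashaev attached two quantities to a link $L\subset S^3$. The first is a state sum $\langle\Gamma\rangle$ on a diagram $\Gamma$ of $L$ [K2]. The second, for odd $N$, is an invariant $Q(S^3,L)$ of a triangulated link [K1]. We recall them in §2 and §4.1.

**Theorem** (Kashaev [K2, Theorem 1]).

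1. *For every $N\geq 2$, the number $\langle\Gamma\rangle^N$ depends only on the ambient isotopy class of $L$.*
2. *For odd $N$, we have $\langle\Gamma\rangle^N=Q(S^3,L)$, for every H-triangulation of $(S^3,L)$.*

### Previous proofs

Kashaev's argument rests on the Yang–Baxter equation and on the evaluation of a block of nine tetrahedra. Both are stated in [K2] without the calculations.

Murakami and Murakami [MM] proved invariance by conjugating Kashaev's R-matrix to the coloured Jones R-matrix of $U_q(\mathfrak{sl}_2)$. Other derivations of that relation are in [Ko, MR]. McPhail-Snyder [Mc] recently simplified it, using holonomy R-matrices and a lift of Baxter's cyclic summation identity.

Baseilhac and Benedetti [BB2] gave a detailed proof of part 2, up to sign. They construct enhanced Yang–Baxter operators for their quantum hyperbolic invariants, and compare those invariants with each of Kashaev's two sums.

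### What is new

The theorem is Kashaev's; the proof is new. Part 1 is proved directly, including independence of the component at which the link is cut open. Part 2 is a termwise limit, with no sign ambiguity and no intermediate invariant. We need no results on quantum groups and no hypergeometric summation formula. The only sums evaluated are a geometric sum and a telescoping sum.

Besides the classical theorems of Reidemeister and Alexander, we use two results, both only for part 2.

* **(A)** [K1, §4] $Q$ is an invariant of triangulated links. That is, it is independent of the vertex order, vertex parameters and charges in §4.1, and it is unchanged by the 2–3, 0–2 and bubble moves of triangulated links. The statement of the theorem presupposes this.
* **(B)** [BB1, Proposition 4.23], restated in [GKT, Proposition 26]. Any two H-triangulations of $(S^3,L)$ are related by 2–3 moves, bubble moves and their inverses, through H-triangulations.

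Like [K2] and [BB2], we compute on a triangulation built from a diagram. The purely topological fact (B) serves only to pass to arbitrary triangulations. The final remark shows that it is not needed for those of [K2].

Several ideas are borrowed. Lemma 3 is Yokota's counting argument (see [Mu, §2]). Deducing a braid relation from commutation relations and uniqueness is a familiar method from quantum groups [J], which also suggest the operators of §3. The triangulation is that of [BB2, §2], described through Menasco's decomposition [Me]. Kashaev's R-matrix appears as a degeneration of products of quantum dilogarithms in [HI, MR].

### Notation

Let $[m]\in\{0,\dots,N-1\}$ be the residue of $m$, and put $(q)_m=\prod_{r=1}^{[m]}(1-q^r)$. For $0\le m<N$,
$$(\omega)_m(\bar\omega)_{N-1-m}=N,\qquad (\omega)_m=(-1)^m\omega^{m(m+1)/2}(\bar\omega)_m. \tag{1}$$
We write $\doteq$ for equality up to a power of $\omega$ that does not depend on the summation variables.

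## 2. The diagram sum

Let $\Gamma$ be a *long diagram* of $L$, that is, a diagram on $S^2$ with one edge cut at $\infty$. It has two ends and two unbounded faces. If $\Gamma$ is disconnected, put $\langle\Gamma\rangle=0$, in accordance with [K2]. Suppose it is connected with $n$ crossings, so that it has $n$ bounded faces.

A *charge* assigns an element of $\mathbb Z_N$ to every corner. The total must be $1$ at each crossing, $1$ in each bounded face and $0$ in each unbounded face. Charges exist: solve these equations along a spanning tree of the crossing–face incidence graph. Kashaev's charges are those vanishing at every corner of the unbounded faces.

Label the edges by elements of $\mathbb Z_N$. At a crossing let the legs have labels $i,j,k,l$ counterclockwise, with $j,l$ on the over-strand. Let $a_1,\dots,a_4$ be the charges of the corners $(i,j),(j,k),(k,l),(l,i)$. The *corner numbers* are
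$$m_1=[j-i-a_1],\quad m_2=[k-j-a_2],\quad m_3=[l-k-a_3],\quad m_4=[i-l-a_4].$$
Kashaev's weight of the crossing $v$ is
$$R_v=\frac{N\,\omega^{a_1-j-k+(m_2+m_3)(m_3+m_4)}}{(\omega)_{m_1}(\bar\omega)_{m_2}(\omega)_{m_3}(\bar\omega)_{m_4}}$$
if $m_1+m_3<N$ and $m_2+m_4<N$, and $R_v=0$ otherwise. His state sum is
$$\langle\Gamma\rangle=\sum_{j}\prod_vR_v\prod_e\omega^{j(e)},$$
taken over all edge labellings $j$ that vanish on both ends.

For arbitrary $m_1,\dots,m_4\in\mathbb Z_N$ define
$$M(m_1,m_2,m_3,m_4)=\frac{N}{(\bar\omega)_{m_1}(\omega)_{m_2}(\bar\omega)_{m_3}(\omega)_{m_4}}\quad\text{if }\sum_r[m_r]<N,$$
and $M=0$ otherwise. The first lemma removes the quadratic exponent from $R_v$.

**Lemma 1.** $R_v=\omega^{a_1+a_3-j-l}M(m_1,m_2,m_3,m_4)$.

*Proof.* Since $\sum m_r\equiv-1$, each side is nonzero exactly when $\sum m_r=N-1$. Assume this, and put $t(m)=m(m+1)/2$. Substituting $m_1=N-1-m_2-m_3-m_4$ gives
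$$t(m_1)-t(m_2)+t(m_3)-t(m_4)\equiv\tfrac{N(N-1)}2+(m_2+m_3)(m_3+m_4)+m_3\pmod N.$$
Now use (1) and $\omega^{N(N-1)/2}=(-1)^{N-1}$. The denominator of $R_v$ equals that of $M$ times $\omega^{(m_2+m_3)(m_3+m_4)+m_3}$, and the formula follows. ∎

We also allow *dots*, which are two-valent vertices whose two corners have opposite charges. Their corner numbers are defined as at a crossing. A dot has weight $\omega^{-j}$ if its corner numbers vanish, where $j$ is the label on a chosen side, and weight $0$ otherwise. A dot with zero charges can be erased without changing the sum.

**Lemma 2.** *(a) Up to $\doteq$, the sum $\langle\Gamma\rangle$ is independent of the charge and of the dots.*

*(b) Suppose a disc meets $\Gamma$ in the kink, bigon or triangle of a Reidemeister move, with a dot wherever $\Gamma$ leaves the disc. Then the charges at the crossings in the disc may be prescribed freely, subject to having total $1$ at each crossing and in the enclosed face.*

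*Proof.* Consider the medial graph, with a vertex for each edge of the closed diagram and a directed edge for each corner. It cuts $S^2$ into cells, one for each vertex or face of $\Gamma$, and each cell is bounded by a directed cycle.

The difference of two charges is therefore a cocycle on $S^2$. It equals $dg$ for a labelling $g$ that vanishes on the edge through $\infty$. The substitution $j\mapsto j+g$ matches up the corner numbers. By Lemma 1 it multiplies all terms by the same power of $\omega$. This proves (a).

In (b), the cells of the given crossings and of the enclosed face form a simply connected subcomplex. On it the prescribed values differ from any existing charge by some $dg$. Extend $g$ by zero and add $dg$ to that charge. ∎

**Lemma 3.** *(a) If the ends of a connected long diagram are labelled freely, their labels agree in every nonzero term.*

*(b) For a closed connected planar diagram with total charge $1$ at each crossing and in each bounded face, every term vanishes.*

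*Proof.* In a nonzero term the corner numbers add up to $n(N-1)$, where $n$ is the number of crossings. Around a bounded face the labels telescope. So the corner numbers of that face have sum $\equiv-1$, hence at least $N-1$.

In (b) there are $n+1$ bounded faces, a contradiction. In (a) there are $n$, so all corner numbers in the unbounded faces vanish. Telescoping along one unbounded face shows that the end labels agree. ∎

## 3. Proof of part 1

### 3.1 The braid relations

Let $V$ have basis $|i\rangle$, $i\in\mathbb Z_N$. Draw a crossing with labels $i,j,k,l$ at SW, SE, NE, NW. Give it the *standard charge*, which is $1$ in the bottom corner and $0$ elsewhere, and include the edge factors of its two upper legs. By Lemma 1 the two types of crossing give, up to $\doteq$, the following operators on $V\otimes V$:
$$\langle l,k|R_+|i,j\rangle=\omega^{k-j}M(m),\qquad \langle l,k|R_-|i,j\rangle=\omega^{l-i}\,\overline{M(m)},$$
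where $m=(j-i-1,\;k-j,\;l-k,\;i-l)$.

On $V$ define
$$X|i\rangle=\omega^i|i\rangle,\qquad K|i\rangle=|i+1\rangle,\qquad E=(K-1)X^{-1},\qquad F=X(K-1).$$
On $V^{\otimes p}$ put $\mathbf K=K^{\otimes p}$ and, starting from $\mathbf E_1=E$ and $\mathbf F_1=F$,
$$\mathbf E_p=\mathbf E_{p-1}\otimes K+1\otimes E,\qquad \mathbf F_p=\mathbf F_{p-1}\otimes\omega K+1\otimes F. \tag{2}$$
We omit $p$ when it is clear. In the basis $\phi_b=\sum_i\omega^{-bi}|i\rangle$, $0\le b<N$, we have
$$K\phi_b=\omega^b\phi_b,\qquad E\phi_b=(\omega^{b+1}-1)\phi_{b+1},\qquad F\phi_b=(\omega^b-1)\phi_{b-1}.$$
Thus $\mathbf E(\xi\otimes\phi_b)=\omega^b\,\mathbf E\xi\otimes\phi_b+(\omega^{b+1}-1)\,\xi\otimes\phi_{b+1}$. Induction on $b$ gives:

> **(G)** An $\mathbf E$-invariant subspace of $V^{\otimes p}$ that contains $V^{\otimes(p-1)}\otimes\phi_0$ is the whole space.

**Lemma 4.** *(a) $R_\pm$ commute with $\mathbf K$ and $\mathbf E$, and $R_+$ commutes with $\mathbf F$.*

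*(b) For $\xi\in V$ we have $R_+(\xi\otimes\phi_0)=\phi_0\otimes K\xi$ and $R_-(\phi_0\otimes\xi)=K^{-1}\xi\otimes\phi_0$.*

*Proof.* (a) The entries depend only on differences of labels, so $R_\pm$ commute with $\mathbf K$. For $R=R_\pm$ put
$$r_1=\langle l,k|R|i,j+1\rangle,\quad r_2=\langle l,k|R|i,j\rangle,\quad r_3=\langle l,k-1|R|i,j\rangle,\quad r_4=\langle l,k|R|i+1,j+1\rangle.$$
By (2), the entries $\langle l,k|\cdot|i,j\rangle$ of $[R,\mathbf E]$ and $[R,\mathbf F]$ are respectively
$$(\omega^{-j}-\omega^{-i})r_1+(\omega^{-k}-\omega^{-j})r_2+(\omega^{-l}-\omega^{1-k})r_3+(\omega^{-i}-\omega^{1-l})r_4, \tag{3}$$
$$(\omega^{j+1}-\omega^{i+1})r_1+(\omega^{k}-\omega^{j})r_2+(\omega^{l+1}-\omega^{k})r_3+(\omega^{i+2}-\omega^{l+1})r_4. \tag{4}$$

Let $M_0=M(j-i-1,\,k-j-1,\,l-k,\,i-l)$, and let $M_s$ be obtained by adding $1$ to the $s$-th argument. Then
$$(r_1,r_2,r_3,r_4)=\begin{cases}\omega^{k-j-1}\,(M_1,\ \omega M_2,\ M_3,\ M_4)&\text{for }R_+,\\ \omega^{l-i}\,(\bar M_1,\ \bar M_2,\ \bar M_3,\ \omega^{-1}\bar M_4)&\text{for }R_-.\end{cases}$$
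The definition of $M$ gives
$$(1-\omega^{i-j})M_1=(1-\omega^{k-j})M_2=(1-\omega^{k-l-1})M_3=(1-\omega^{i-l+1})M_4=M_0.$$
This also holds when the increased argument had residue $N-1$. In that case the prefactor vanishes, and so does $M_0$, because $M_0\ne0$ requires the residues to sum to $N-2$.

Hence, up to a common factor, the four terms are as follows.

| Expression | Terms |
|---|---|
| (3) for $R_+$ | $-\omega^{-i},\ \ \omega^{1-k},\ \ -\omega^{1-k},\ \ \omega^{-i}$ |
| (3) for $R_-$ | $\omega^{-j},\ \ -\omega^{-j},\ \ \omega^{-l},\ \ -\omega^{-l}$ |
| (4) for $R_+$ | $\omega^{j+1},\ \ -\omega^{j+1},\ \ \omega^{l+1},\ \ -\omega^{l+1}$ |

Each row sums to zero.

(b) For $0\le d<N$,
$$\sum_{\substack{r+s=d\\ r,s\ge0}}\frac{\omega^{s}}{(\bar\omega)_r(\omega)_s}=\begin{cases}1,&d=0,\\0,&d>0.\end{cases}\tag{5}$$
Indeed $(1-\omega^{-d})\omega^s=(1-\omega^{-r})-(1-\omega^s)$, so the sum times $1-\omega^{-d}$ telescopes to $0$.

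Now sum $\langle l,k|R_+|i,j\rangle$ over $j$. The residues $m_3,m_4$ are fixed, and the nonzero terms are those with $m_1+m_2=N-1-m_3-m_4$. By (5) the sum vanishes unless $m_3+m_4=N-1$, that is, unless $k=i+1$. In that case it equals $1$ by (1).

For $R_-$, sum over $i$ and use the complex conjugate of (5) with $(r,s)=(m_1,m_4)$. The result is $1$ if $l=j-1$ and $0$ otherwise. ∎

**Lemma 5.** *We have $R_-=R_+^{-1}$, and $R_1=R_+\otimes1$, $R_2=1\otimes R_+$ satisfy $R_1R_2R_1=R_2R_1R_2$.*

*Proof.* All these operators commute with $\mathbf E$. By (G) it suffices to check both identities on vectors ending in $\phi_0$.

Lemma 4(b) gives $R_-R_+(\xi\otimes\phi_0)=\xi\otimes\phi_0$. It also gives $R_1R_2(\eta\otimes\phi_0)=\phi_0\otimes\mathbf K\eta$ for $\eta\in V\otimes V$. So both sides of the braid relation send $\eta\otimes\phi_0$ to $\phi_0\otimes\mathbf KR_+\eta$. ∎

### 3.2 Reidemeister moves

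Start from the side of a move that contains the kink, bigon or triangle. If this diagram is disconnected, so is the other, and both sums are $0$. Otherwise we choose the local charges by Lemma 2(b). The state sum uses neither an orientation nor a height function, so the disc of move II or III may be drawn as a braid.

**Move I.** Put charge $1$ inside the kink and $0$ in the other three corners. The inner corner number is $N-1$. In a nonzero term the other three therefore vanish, all legs carry the same label $j$, and $M=1$. The crossing and its three edges contribute $\omega^{-2j}\omega^{3j}=\omega^j$, which is the factor of a single edge.

**Move III.** Use standard charges. On both sides they put $1$ in the triangle and in each of the two lower faces, and $0$ elsewhere. So the move carries a charge to a charge. The two braids give the same operator by Lemma 5.

**Move II.** Use standard charges. By Lemma 5, replacing the two crossings by parallel strands preserves the sum. Let $f$ and $f'$ be the faces below and above the bigon. The move removes a charge $1$ from $f$.

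* If $f\ne f'$, the new diagram is connected. These faces have the same checkerboard colour, so at most one is unbounded. The merged face therefore has the correct total.
* If $f=f'$, a closed connected diagram splits off, and its bounded faces still have total $1$. The sum is $0$ by Lemma 3(b), as required.

Long diagrams modulo these moves are links with a distinguished oriented component. Turning a diagram through $180^\circ$ reverses that orientation and preserves the sum. So $\langle\Gamma\rangle^N$ depends only on $L$ and on the component that is cut.

### 3.3 The cut component

**Lemma 6.** *If operators $A,B$ on $V\otimes V$ commute with $\mathbf K,\mathbf E,\mathbf F$, then $AB=BA$.*

*Proof.* The $\omega^{-1}$-eigenspace $W$ of $\mathbf K$ has basis $\psi_b=\phi_{N-1-b}\otimes\phi_b$. The operator $C=\mathbf{FE}$ is tridiagonal on $W$. For $b<N-1$, the coefficient of $\psi_{b+1}$ in $C\psi_b$ is
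$$\omega^{b+2}(\omega^{b+1}-1)(\omega^{-b-1}-1)\neq0.$$
Hence $W=\mathbb C[C]\psi_0$. So $A\psi_0=f(C)\psi_0$ and $B\psi_0=g(C)\psi_0$ for some polynomials $f,g$, and therefore $AB\psi_0=BA\psi_0$.

The kernel of $AB-BA$ is invariant under $\mathbf E$ and $\mathbf F$. It contains the vectors $\mathbf F^r\psi_0$, which span $V\otimes\phi_0$. Now apply (G). ∎

Choose two components of $L$. By Alexander's theorem and conjugation, $L$ is the closure of a braid word $\beta$ on $p$ strands whose first two positions lie on these components. We may assume that every generator $\sigma_r$ occurs in $\beta$.

Close positions $2,\dots,p$ on the right to get a connected long diagram $\Gamma_\beta$. Give the crossings standard charges. Put a dot on each closing arc, with charge $1$ on its inner side and $-1$ on its outer side. This is a charge: each face between consecutive positions contains exactly one bottom corner, and the net effect of the dots is to move $1$ from the right unbounded face to the innermost face.

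Each dot raises the label by $1$. Writing $\beta$ also for the operator of the braid, we get
$$\langle\Gamma_\beta\rangle\doteq\langle0|\tau^{p-1}(\beta)|0\rangle,\qquad \tau(A)=\operatorname{Tr}_{\rm last}\big((1\otimes K)A\big),$$
where the trace is over the last tensor factor.

Since $\operatorname{Tr}_{\rm last}[A,1\otimes E]=0$, formula (2) gives $\operatorname{Tr}_{\rm last}[A,\mathbf E_p]=[\tau(A),\mathbf E_{p-1}]$. Thus $\tau$ preserves commutation with $\mathbf E$, and likewise with $\mathbf F$ and $\mathbf K$. By Lemma 6, $B=\tau^{p-2}(\beta)$ commutes with $R_+$. Therefore
$$\tau^{p-2}(\sigma_1\beta\sigma_1^{-1})=R_+BR_+^{-1}=B,$$
and $\langle\Gamma_{\sigma_1\beta\sigma_1^{-1}}\rangle\doteq\langle\Gamma_\beta\rangle$. These diagrams cut $L$ at the two chosen components. Part 1 is proved. ∎

## 4. Proof of part 2

Now $N$ is odd. Fractions in charges and in exponents of $\omega$ are taken in $\mathbb Z_N$.

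### 4.1 The definition of $Q$

An *H-triangulation* of $(S^3,L)$ is a triangulation of $S^3$ in which $L$ is a union of edges containing every vertex. Tetrahedra may meet in several faces, but each edge has distinct endpoints.

Order the vertices and give them distinct parameters $s(u)$. By (A) we may take $s$ real and decreasing, so that all roots below are positive. For a tetrahedron with vertices $u_0<u_1<u_2<u_3$ put
$$x_{ij}=(s(u_i)-s(u_j))^{1/N},\qquad x=x_{03}x_{12},\quad y=x_{01}x_{23},\quad z=x_{02}x_{13},$$
$$w(m)=\prod_{r=1}^{[m]}\frac{y}{z-x\omega^{r}},\qquad \bar w(m)=\prod_{r=1}^{[m]}\frac{y}{z-x\omega^{-r}}.$$
Since $x^N+y^N=z^N$, our $\bar w(m)$ is $1/w(x/\omega,y,z|{-m})$ in Kashaev's notation.

Each tetrahedron carries charges $a,b,c\in\mathbb Z_N$ on the pairs of opposite edges $\{01,23\}$, $\{02,13\}$, $\{03,12\}$, with $a+b+c=\frac12$. The total charge must be $0$ around each edge of $L$ and $1$ around every other edge.

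Label the triangles by elements of $\mathbb Z_N$. Let $\alpha,\beta,\gamma,\delta$ be the labels of the faces $012$, $023$, $013$, $123$. A tetrahedron is *right* if $u_0,u_1,u_2$ run counterclockwise as seen from $u_3$, and *left* otherwise. Its weight is $0$ unless $\beta=\gamma+\delta$, and is then
$$T=\begin{cases}\rho\;\omega^{c(\gamma-\alpha)+\alpha\delta+\alpha^2/2+ac/2}\;w(\gamma-\alpha-a)&\text{(right)},\\[2pt] \bar\rho\;\omega^{c(\gamma-\alpha)-\alpha\delta-\alpha^2/2-ac/2}\;\bar w(\alpha-\gamma-a)&\text{(left)}.\end{cases}\tag{6}$$
The scalars are given by [K1, (1.25), (1.29)]:
$$\rho=\kappa\, f\Big(\frac{x_{23}}{x_{03}},\frac{x_{23}}{\omega x_{13}}\Big|\frac zx\Big),\qquad \bar\rho=\kappa\, f\Big(\frac{x_{23}}{x_{13}},\frac{x_{23}}{\omega x_{03}}\Big|\frac xz\Big),\qquad f(\xi,\eta|\zeta)=\sum_{m=0}^{N-1}\zeta^m\prod_{r=1}^m\frac{1-\eta\omega^r}{1-\xi\omega^r},$$
$$\kappa=\left(\frac{h(x_{02},x_{12})\,h(x_{03},x_{23})\,h(x_{13},x_{23})}{h(x_{03},x_{13})}\right)^{1/2},\qquad h(\xi,\eta)=\frac{\xi^N-\eta^N}{N(\xi-\eta)}.$$
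Finally, writing $x_e=x_{ij}$ for an edge $e=u_iu_j$, we have $Q(S^3,L)=Z^N$, where
$$Z=N^{2-\#\text{vertices}}\prod_{e\not\subset L}x_e^{1-N}\sum_{\text{labels}}\ \prod_{\text{tetrahedra}}T.\tag{7}$$

### 4.2 The triangulation

By part 1 we may take $\Gamma$ connected, with $n\ge1$ crossings and no dots. Fix a charge on $\Gamma$. The closed diagram has $2n$ edges and $n+2$ faces.

At each crossing $v$, join the point $v^-$ of the under-strand to the point $v^+$ of the over-strand by a vertical *crossing arc*. The points $v^\pm$ divide $L$ into $2n$ arcs. Each arc has distinct endpoints, because a component crosses the others an even number of times.

Each face of the diagram spans a polygon whose sides are alternately arcs of $L$ and crossing arcs. Near a crossing these polygons form the surface of height $-\cos2\theta$, where $\theta$ is the polar angle measured from an under-leg. Cutting $S^3$ along the polygons gives an upper and a lower ball. Cone these balls from interior points $P^+$ and $P^-$, the *poles*.

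The two cones on a polygon form a bipyramid. Cut it around its *axis* $P^-P^+$ into tetrahedra, one for each side of the polygon. We get one tetrahedron $P^-P^+v^-v^+$ for each corner, and a pair of tetrahedra, called a *pillow*, for each arc of $L$. They are glued as follows.

* At each leg of a crossing there are two triangles containing an axis, one on each side of the leg. Each joins a corner tetrahedron to a pillow tetrahedron.
* The two tetrahedra of a pillow share both triangles containing their arc of $L$.
* Two corners separated by an under-leg share a triangle $P^+v^-v^+$. Two corners separated by an over-leg share a triangle $P^-v^-v^+$.

Order the vertices with $P^-$ first, $P^+$ second, and $v^-<v^+$ at each crossing. In every tetrahedron $u_0=P^-$ and $u_1=P^+$. It is right exactly when $u_2\to u_3$ runs counterclockwise around its polygon, seen from above. So corners $2$ and $4$ are right, corners $1$ and $3$ are left, and each pillow has one tetrahedron of each kind.

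Give every tetrahedron the charges
$$(a,b,c)=\big(a,\ \tfrac14-a,\ \tfrac14\big).$$
Here $a$ is the charge of the corner for a corner tetrahedron, and for the moment $a=0$ in the pillows. The totals around the edges are as follows.

| Edge | Tetrahedra around it | Total |
|---|---|---|
| axis | those of its bipyramid | total charge of the face |
| arc of $L$ | 2 pillow | $0$ |
| crossing arc | 4 corner | $\sum a_r=1$ |
| $P^+v^-$ (one per under-leg), $P^-v^+$ (one per over-leg) | 2 corner, 2 pillow | $4\cdot\frac14=1$ |
| $P^+v^+$, $P^-v^-$ | 4 corner, 4 pillow | $\sum(\frac14-a_r)+4\cdot\frac14=1$ |

It remains to lead $L$ through the poles. Let $e_0$ be the arc through $\infty$, and let $t,t'$ be the tetrahedra of its pillow. They lie in the two unbounded faces. Replace $e_0=u_2u_3$ by the path $u_2u_0u_1u_3$ in $t$. This is an isotopy of $L$ across two faces of $t$.

In $t'$, change $a$ from $0$ to $1$. The totals at $e_0$ and at the axis of $t'$ become $1$. The totals at $u_0u_2$ and $u_1u_3$ become $0$, and the axis of $t$ keeps total $0$. We now have a correctly charged H-triangulation with $2n+2$ vertices.

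### 4.3 The limit

Give the vertices, in order, the parameters
$$2,\quad\tfrac12,\quad-\varepsilon,\quad-2\varepsilon,\quad\dots,\quad-2n\varepsilon\qquad(\varepsilon>0).$$
By (A), $Z^N$ does not depend on $\varepsilon$. We compute the limit of $Z$ as $\varepsilon\to0$.

In every tetrahedron $x,z\to1$ and $y\to0$. Also $\kappa\to1/N$ and $f\to f(0,0|1)=N$. Hence
$$\rho,\bar\rho\to1,\qquad w(m)\sim\frac{y^{[m]}}{(\omega)_m},\qquad \bar w(m)\sim\frac{y^{[m]}}{(\bar\omega)_m}.\tag{8}$$

**Edge factors.** Apart from the axes, each pole meets $3n-1$ edges outside the link. The product of their factors in (7) tends to $1$, because $2\cdot\frac12=1$.

The other edges outside the link are $n+1$ axes, the $n$ crossing arcs, and $e_0$. Pair each of these axes with one of the latter $n+1$ edges. Since $y=x_{01}x_{23}$, this gives one factor $y^{1-N}$ to each crossing and one to the pillow of $e_0$, each with its own value of $y$.

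**Pillows.** The two tetrahedra of a pillow share $\beta$ and $\delta$. Use primes for the other data of the left one. The conditions $\beta=\gamma+\delta=\gamma'+\delta$ force $\gamma=\gamma'$. The sum $\sum_\delta\omega^{(\alpha-\alpha')\delta}$ then forces $\alpha=\alpha'$.

Thus the two triangles at any leg have the same label. We define the *label of the leg* to be its negative. Up to $\doteq$, the pillow contributes
$$N\rho\bar\rho\;\omega^{(\gamma-\alpha)/2}\,w(\gamma-\alpha-a)\,\bar w(\alpha-\gamma-a').\tag{9}$$

For an arc other than $e_0$ we have $a=a'=0$. By (8), the expression (9) tends to $N$ if $\alpha=\gamma$, and to $0$ otherwise. So in the limit the two legs of such an arc carry the same label.

For $e_0$ we have $a+a'=1$, so the residues of the two arguments in (9) add up to $N-1$. By (8) and (1), the product of (9) with $y^{1-N}$ tends to $\omega^{(\gamma-\alpha)/2}$.

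**Crossings.** Let the legs have labels $i,j,k,l$ as in §2. The four corners have
$$(\alpha,\gamma)=(-i,-j),\quad(-k,-j),\quad(-k,-l),\quad(-i,-l).$$
Two corners separated by an under-leg have the same $\alpha$, the same $\delta$, and opposite orientations. Their factors $\omega^{\pm(\alpha\delta+\alpha^2/2)}$ therefore cancel.

The four conditions $\beta=\gamma+\delta$ force the two $\delta$-labels to agree, and then determine the two $\beta$-labels. So the sum over these four labels has $N$ equal terms. Up to $\doteq$, the crossing contributes
$$N\,y^{1-N}\rho^2\bar\rho^2\;\omega^{(i+k-j-l)/2}\;\bar w(m_1)\,w(m_2)\,\bar w(m_3)\,w(m_4),$$
where the $m_r$ are the corner numbers of §2. By (8) this has order $y^{\sum m_r-(N-1)}$. The exponent is nonnegative, since $\sum m_r\equiv-1$. The limit is therefore exactly
$$\omega^{(i+k-j-l)/2}M(m_1,m_2,m_3,m_4).$$

**Assembly.** The sum is finite and every local factor converges. In the limit the leg labels form a labelling of the edges of $\Gamma$ with free ends. By Lemma 3(a) the end labels agree in each nonzero term, so the pillow of $e_0$ contributes $1$.

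Adding a constant to all labels changes no term. We may therefore set the end labels to $0$ and multiply by $N$. The other $2n-1$ pillows contribute $N^{2n-1}$, and (7) contributes $N^{-2n}$. These powers of $N$ cancel, leaving
$$\lim_{\varepsilon\to0}Z\doteq\sum_j\prod_v\omega^{(i+k-j-l)/2}M(m_1,m_2,m_3,m_4).$$
Every edge other than the ends has two legs, so $\prod_v\omega^{(i+j+k+l)/2}=\prod_e\omega^{j(e)}$. By Lemma 1,
$$\lim_{\varepsilon\to0}Z\doteq\sum_j\prod_v\omega^{-j-l}M(m_1,m_2,m_3,m_4)\prod_e\omega^{j(e)}\doteq\langle\Gamma\rangle.$$
Hence $Q(S^3,L)=\langle\Gamma\rangle^N$ for this triangulation. By (A) and (B) the same holds for every H-triangulation. ∎

### Remark: the triangulations of [K2] do not need (B)

In [K2] each crossing is a block of nine tetrahedra, whose vertices are $P^\pm$ and one point on each leg. The following moves turn it into ours.

1. Subdivide its two link edges at $v^-$ and $v^+$. Subdividing a link edge of degree $d$ takes a bubble move, $d-1$ moves 2–3, and one move 3–2.
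2. At each under-leg point $p$, make a 0–2 move on the triangles $pv^+v^-$ and $pv^+P^+$. At each over-leg point $q$, make one on $qv^-v^+$ and $qv^-P^-$.
3. In each corner, remove the edges $pv^+$, $pq$, $qv^-$ in turn by 3–2 moves.

Each corner now consists of $P^-P^+pv^-$, $P^-P^+v^-v^+$ and $P^-P^+v^+q$. This is our triangulation with extra vertices on the arcs of $L$, and the pillow through $\infty$ serves as the closing ball of [K2]. Each extra vertex adds one ordinary pillow, one factor $N^{-1}$, and one edge to each pole, so the limit in §4.3 is unchanged.
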